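\documentclass[12pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\title[Arbitrary bounded cohomology in one profinite genus]{Arbitrary bounded cohomology in the\\ profinite genus of one amenable group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sh}{sh}

\begin{document}

\begin{abstract}
We exhibit a finitely generated residually finite amenable group \(A\) with the following property. Every finitely generated group \(G\) is the quotient, with amenable kernel, of a finitely generated residually finite group \(\Lambda \ge A\) whose profinite completion is \(\widehat{A} \times \widehat{G}\). Thus the bounded cohomology of any finitely generated group without finite quotients is realized isometrically by a group that forms a Grothendieck pair with \(A\). In degrees at least two, the bounded cohomology of an arbitrary finitely generated group embeds isometrically into that of such a group. It also follows that Ulam stability is not a profinite property.
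\end{abstract}

\maketitle

\section{Introduction}

The \emph{profinite genus} of a finitely generated residually finite group \(\Gamma\) consists of all finitely generated residually finite groups \(\Lambda\) with \(\widehat{\Lambda} \cong \widehat{\Gamma}\). An invariant is \emph{profinite} if it is constant on each genus. If the isomorphism is induced by an inclusion \(\Gamma \le \Lambda\), one speaks of a \emph{Grothendieck pair}. Property~\((T)\) \cite{Aka} and amenability \cite{KS} are examples of properties that vary within a genus. Echtler and Kammeyer \cite{EK} added bounded cohomology to these examples: they found higher rank lattices in the same genus for which \(H^2_b(-;\R)\) has dimension one and zero, respectively. They raised the corresponding question for quasimorphisms, which Fournier-Facio \cite{FF} has answered. They also observed that Ulam stability would fail to be profinite if a certain sufficient condition from \cite{GLMR} turned out to be necessary.

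These results show that finite quotients miss some information in degree two. They leave open how much of bounded cohomology is missed. We show that a single genus, that of an amenable group, accommodates the bounded cohomology of all finitely generated groups.

\begin{theorem} \label{thm:main}
There is a finitely generated, residually finite, elementary amenable group \(A\) with the following property. For every finitely generated group \(G\), there is a finitely generated residually finite group \(\Lambda_G \ge A\) such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item there is a short exact sequence
\[ 1 \longrightarrow L_G \longrightarrow \Lambda_G \longrightarrow \Z \times G \longrightarrow 1 \]
in which \(L_G\) is locally finite,
\item the kernel of the resulting map \(\Lambda_G \to G\) is the normal closure of \(A\),
\item there is an isomorphism \(\widehat{\Lambda_G} \cong \widehat{A} \times \widehat{G}\) under which \(A \to \Lambda_G\) induces the inclusion of the first factor and \(\Lambda_G \to G\) induces the projection to the second.
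\end{enumerate}
In particular, \(A \le \Lambda_G\) is a Grothendieck pair whenever \(\widehat{G} = 1\).
\end{theorem}

The group \(A\) is given by explicit permutations, and
\[ \widehat{A} \cong \widehat{\Z} \times \prod_{i \ge 1} \Alt\bigl(2i \cdot (5i)!\bigr). \]
The group \(G\) is subject to no approximation property and need not be finitely presented. As \(\Lambda_G\) maps onto \(G\), the finite quotients of \(G\) necessarily appear in (iii).

Recall that the exact bounded cohomology \(EH^*_b\) is the kernel of the comparison map \(H^*_b \to H^*\).

\begin{corollary} \label{cor:bc}
Let \(G\) be a finitely generated group.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every dual Banach \(G\)-module \(V\), inflation is an isometric isomorphism \(H^*_b(G;V) \cong H^*_b(\Lambda_G;V)\). For \(V = \R\), it restricts to an isomorphism \(EH^*_b(G;\R) \cong EH^*_b(\Lambda_G;\R)\).
\item There is a Grothendieck pair \(A \le \Lambda\) such that \(H^n_b(G;\R)\) embeds isometrically into \(H^n_b(\Lambda;\R)\) for all \(n \ge 2\).
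\item There is a Grothendieck pair \(A \le \Lambda\) such that, for all \(n \ge 2\), the space \(H^n_b(\Lambda;\R)\) is infinite-dimensional while \(H^n_b(A;\R) = 0\).
\end{enumerate}
\end{corollary}

Let us deduce this right away. The kernel of \(\Lambda_G \to G\) is amenable, so the first part of (i) is the mapping theorem \cite[Chapter~4]{Frigerio}. Locally finite groups are \(\R\)-acyclic, so \(H^*(\Lambda_G;\R) \cong H^*(\Z \times G;\R)\). Hence inflation from \(G\) is injective in ordinary cohomology, which gives the second part.

For (ii), recall that Thompson's group \(T\) is finitely generated, infinite and simple, and that it contains cyclic groups of all finite and infinite orders. For each of the finitely many generators \(g\) of \(G\), amalgamate a copy of \(T\) to \(G\) along \(\langle g \rangle\). The resulting group \(U\) is finitely generated and \(\widehat{U} = 1\). In a graph of countable groups with amenable edge groups, the bounded cohomology of each vertex group embeds isometrically into that of the fundamental group \cite[Theorem~1]{BBFIPP}. So we can take \(\Lambda = \Lambda_U\). For (iii), apply (ii) to a finitely generated group whose bounded cohomology is infinite-dimensional in all degrees \(n \ge 2\). Such groups exist by \cite{FFLM}.

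Part (i) also produces small examples. For instance, \(A \le \Lambda_T\) is a Grothendieck pair, and \(H^*_b(\Lambda_T;\R)\) is a polynomial ring on one class of degree two by \cite{binate, Monod}.

\medskip
A group \(\Gamma\) is \emph{Ulam stable} if for all \(n \ge 1\) and \(\delta > 0\) there is \(\varepsilon > 0\) such that every map \(F \colon \Gamma \to U(n)\) with \(\sup_{g,h} \|F(gh) - F(g)F(h)\| \le \varepsilon\) is uniformly \(\delta\)-close to a homomorphism in the operator norm. The conclusion anticipated in \cite{EK} holds unconditionally.

\begin{corollary} \label{cor:ulam}
Ulam stability is not a profinite property.
\end{corollary}

Indeed, the amenable group \(A\) is Ulam stable by a theorem of Kazhdan \cite{Kazhdan}. Let \(G\) be Higman's group \cite{Higman}. Then \(\widehat{G} = 1\), and \(G\) has a homogeneous quasimorphism that is not a homomorphism \cite{Fujiwara}. Let \(\psi\) be its pullback to \(\Lambda_G\). We conclude by a standard argument, compare \cite{BOT}. The defect of \(F_\varepsilon = \exp(2\pi i \varepsilon \psi)\) tends to zero with \(\varepsilon\). Since \(F_\varepsilon\) is multiplicative on cyclic subgroups, any character within distance one of \(F_\varepsilon\) equals \(F_\varepsilon\). But \(F_\varepsilon\) is not a character for small \(\varepsilon > 0\). So \(\Lambda_G\) is not Ulam stable.

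\medskip
Theorem~\ref{thm:main} also has a formal consequence which applies well beyond bounded cohomology.

\begin{corollary}
Suppose that an invariant of finitely generated groups does not change when one divides by an amenable normal subgroup. If it is profinite, then it agrees on any two finitely generated groups with isomorphic profinite completions, whether or not they are residually finite. In particular, it cannot distinguish a finitely generated infinite simple group from the trivial group.
\end{corollary}

Here is an outline of the proof of Theorem~\ref{thm:main}. We work with groups that are \emph{locally embeddable into finite groups}, or \emph{LEF} \cite{VG}. Say that two tuples of the same size in two groups are \emph{\(r\)-close} if they satisfy the same relations of length at most \(r\). A group is LEF if each finite tuple in it is, for every \(r\), \(r\)-close to a tuple in a finite group. One may replace ``finite group'' by ``residually finite group'' in this definition. If a tuple has the property, then so does every tuple in the subgroup it generates. Approximating coordinatewise shows that the wreath product of a LEF group with a finite permutation group is LEF.

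We pass from \(G\) to \(\Lambda_G\) in three steps. First, we construct a LEF group \(\widetilde{G}\) that maps onto \(G\) and whose kernel is locally finite in a uniform way. To prove that \(\widetilde{G}\) is LEF, we approximate it by cubulated hyperbolic groups and apply Agol's theorem. This step gives no control over finite quotients. Second, we spread the relations of \(G\) along an irrational rotation. This yields a finitely generated LEF group \(E\) that maps onto \(\Z \times G\) and has no further finite quotients. The uniformity from the first step keeps the kernel locally finite, even if \(G\) has infinitely many defining relations. Third, we insert the finite approximations of \(E\) into a sequence of permutation actions that is fixed in advance and that defines \(A\).

\medskip
Several ingredients come from earlier work. Kionke and Schesler \cite{KS} already placed one amenable group in uncountably many Grothendieck pairs with non-amenable groups. Their groups are branch groups, and the construction does not prescribe bounded cohomology. Fournier-Facio \cite{FF} uses iterated Dehn filling of virtually special groups to remove all unbounded quasimorphisms from the smaller group of a Grothendieck pair. Echtler \cite{Echtler} shows that restriction along a Grothendieck pair need not be injective on \(H^2_b\).

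In our first step, we exclude short coset cycles in finite groups by Otto's method of amalgamation chains \cite{Otto, Otto2}. The use of retractions to obtain flag complexes goes back to Januszkiewicz--\'Swi\k{a}tkowski \cite{JS} and to \cite{ABJLMS}. In the second step, storing countably many elements in one function is the idea of the Neumann--Neumann embedding \cite{NN}, and periodic approximation is used as in \cite{GM}. The group \(A\) is a variant of B.\,H.~Neumann's groups \cite{Neumann}, and we compute its completion as in \cite{Pyber, KN}.

We make no claim about finite presentability. It would be interesting to know whether \(A\) and \(\Lambda_G\) can be chosen finitely presented when \(G\) is. Our methods also say nothing about the congruence subgroup problem for rank one lattices that is discussed in \cite{EK}.

\medskip
The three steps are carried out in Sections~\ref{sec:lef}, \ref{sec:kill} and~\ref{sec:pair}.

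\section{Proof of Theorem~\ref{thm:main}---the first extension} \label{sec:lef}

In this section, we prove the following.

\begin{proposition} \label{prop:lef}
Let \(G\) be a countable group with unit element \(e\). There are a LEF group \(\widetilde{G}\), an epimorphism \(q \colon \widetilde{G} \to G\), and a set-theoretic section \(g \mapsto [g]\) with these properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The elements \([g]\) generate \(\widetilde{G}\), and we have \([e] = 1\) and \([g^{-1}] = [g]^{-1}\).
\item There is a function \(f \colon \mathbb{N} \to \mathbb{N}\) such that any elements of \(L = \ker q\) whose word lengths add up to at most \(n\) generate a group of order at most \(f(n)\).
\end{enumerate}
\end{proposition}

Here and below, word length in \(\widetilde{G}\) refers to the set of all the elements \([g]\), which is usually infinite.

\medskip
We start with a family of finite groups that does not depend on \(G\). For a finite set \(J\), let \(W_J = \langle s_a \ (a \in J) \mid s_a^2 \rangle\). Let
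\[ \pi \colon W_J \longrightarrow \Sym(J \sqcup \{e\}) \]
send \(s_a\) to the transposition \((e\ a)\). We define finite quotients \(P_J\) of \(W_J\) by induction on \(|J|\), and we prove Lemma~\ref{lem:retract} below in the same induction.

Suppose that \(P_K\) is defined for all \(K \subsetneq J\). A \emph{chain over \(J\)} is a set \(C\), written as a union of \emph{pieces} \(C_1, \ldots, C_m\) with \(1 \le m \le 4\), such that
\begin{itemize}
\item each \(C_i\) carries a simply transitive right action of \(P_{K_i}\) for some \(K_i \subsetneq J\),
\item \(C_i \cap C_{i+1}\) is a single orbit of \(P_{K_i \cap K_{i+1}}\) in each of the two pieces, and the two actions of this group agree on it,
\item \(C_i \cap C_j = \emptyset\) if \(|i-j| \ge 2\).
\end{itemize}
The group \(W_J\) acts on \(C\) from the right: \(s_a\) acts as prescribed on the pieces \(C_i\) with \(a \in K_i\), and it fixes all other points. Let \(P_J\) be the quotient of \(W_J\) by the group of those elements of \(\ker \pi\) that act trivially on every chain over \(J\). There are only finitely many chains up to isomorphism, so \(P_J\) is finite. The map \(\pi\) descends to \(P_J\), and the construction is natural with respect to bijections of finite sets.

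\begin{lemma} \label{lem:retract}
For \(K \subseteq J\), the inclusion \(W_K \to W_J\) and the retraction \(W_J \to W_K\) that kills the remaining generators descend to homomorphisms \(P_K \to P_J\) and \(\rho_K \colon P_J \to P_K\). Thus \(P_K\) is a subgroup of \(P_J\), and \(P_K \cap P_{K'} = P_{K \cap K'}\) for all \(K, K' \subseteq J\).
\end{lemma}

\begin{proof}
We may assume \(K \ne J\). The retraction descends because \(P_K\) is a chain over \(J\) with one piece.

For the inclusion, let \(w \in W_K\) be trivial in \(P_K\). Then \(\pi(w) = 1\), and we must show that \(w\) acts trivially on each \(W_K\)-orbit \(O\) in a chain \(C\) over \(J\). Call the orbits of \(P_{K \cap K_i}\) in \(C_i\) \emph{blocks}. By the intersection formula in \(P_{K_i}\), a block in \(C_i\) meets \(C_i \cap C_{i+1}\) in at most one orbit of \(P_{K \cap K_i \cap K_{i+1}}\). Hence it meets at most one block of \(C_{i+1}\), and then exactly in this orbit. The same holds for \(C_{i-1}\). So \(O\) is a union of blocks from consecutive pieces, one from each. If \(K \subseteq K_i\) for one of these pieces, then its block is \(W_K\)-invariant and \(O \cong P_K\). Otherwise, \(O\) is a chain over \(K\). In both cases, \(w\) acts trivially on \(O\).

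The intersection formula follows from \(\rho_K(P_{K'}) = P_{K \cap K'}\).
\end{proof}

We call the left cosets \(pP_K\) \emph{cells}. A cell determines \(K\) because \(\pi(P_K) = \Sym(K \sqcup \{e\})\), and we call \(|K|\) its \emph{rank}. A non-empty intersection of cells is a cell. Let \(\Delta_J\) be the simplicial complex whose vertices are the cells of rank \(|J|-1\) in \(P_J\) and whose simplices are the families of such cells with a common point. Taking intersections identifies the simplices of \(\Delta_J\) with the cells that are properly contained in \(P_J\).

\begin{lemma} \label{lem:flag}
The complex \(\Delta_J\) is flag, and each of its cycles of length four has a diagonal.
\end{lemma}

\begin{proof}
Let \(c_1, \ldots, c_k\) be pairwise intersecting cells. By induction on \(k\), there is a point \(x \in c_1 \cap \cdots \cap c_{k-1}\). Write \(c_k = yP_K\) and consider the retraction \(r(z) = y\rho_K(y^{-1}z)\) of \(P_J\) onto \(c_k\). For \(i < k\), we can write \(c_i = zP_{K'}\) with \(z \in c_k\). Then \(r(c_i) = zP_{K \cap K'} \subseteq c_i\). So \(r(x)\) lies in all the cells, and \(\Delta_J\) is flag.

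Now suppose that \(c_1, c_2, c_3, c_4\) is a cycle with \(c_1 \cap c_3 = c_2 \cap c_4 = \emptyset\), where \(c_i\) is a coset of \(P_{K_i}\). Choose \(z_i \in c_i \cap c_{i+1}\) for \(i = 1,2,3\) and \(z_0 = z_4 \in c_4 \cap c_1\). Choose \(w_i \in W_{K_i}\) with \(z_{i-1}w_i = z_i\). Then \(w = w_1w_2w_3w_4\) is trivial in \(P_J\). Take disjoint copies \(C_i\) of the four cells, and glue \(C_i\) to \(C_{i+1}\) along \(c_i \cap c_{i+1}\) for \(i = 1,2,3\) only. By our disjointness assumption, the result is a chain over \(J\). The element \(w\) moves the copy of \(z_0\) in \(C_1\) into \(C_4\), which is disjoint from \(C_1\). This contradicts the definition of \(P_J\).
\end{proof}

We can now define \(\widetilde{G}\). Put \(I = G \setminus \{e\}\), and let \(P\) be the direct limit of the groups \(P_J\) over the finite subsets \(J \subseteq I\). We identify the full symmetric group \(\Sym(I)\) with the stabilizer of \(e\) in \(\Sym(G)\). It acts on \(P\) by permuting the generators, and we have a homomorphism
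\[ P \rtimes \Sym(I) \longrightarrow \Sym(G), \qquad p\theta \longmapsto \pi(p)\theta. \]
View \(G\) as the subgroup of left translations in \(\Sym(G)\). Let \(\widetilde{G}\) be its preimage and let \(q \colon \widetilde{G} \to G\) be the restricted homomorphism.

For each \(p \in P\), there is exactly one \(\theta \in \Sym(I)\) with \(p\theta \in \widetilde{G}\), and then \(q(p\theta) = \pi(p)(e)\). Hence the action \((p\theta) \cdot x = p\,\theta(x)\) of \(\widetilde{G}\) on \(P\) is simply transitive. It preserves the Cayley graph of \(P\), whose edges are the pairs \(\{x, xs_a\}\). Put \([e] = 1\), and for \(a \in I\) let \([a] \in \widetilde{G}\) be the element with \([a] \cdot 1 = s_a\). Then \(q([a]) = a\). These elements generate \(\widetilde{G}\) because the graph is connected. As \([a]^{-1} \cdot 1\) is a neighbor of \(1\), we have \([a]^{-1} = [b]\) for some \(b\), and applying \(q\) gives \(b = a^{-1}\). This proves (i).

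An element of \(L\) of word length \(n\) has the form \(p\theta\), where \(p\) is a product of \(n\) generators \(s_a\) and \(\theta = \pi(p)^{-1}\). So elements of \(L\) of total length at most \(n\) lie in a common subgroup \(P_J \rtimes \Sym(J)\) with \(|J| \le n\). This proves (ii).

\medskip
It remains to show that \(\widetilde{G}\) is LEF. The \emph{shadow} of a cell \(c = pP_J \subseteq P\), with \(J\) finite, is the set
\[ \sh(c) = \pi(p)(J \cup \{e\}) \subseteq G. \]
It does not depend on the choice of \(p \in c\), and \(c \subseteq d\) implies \(\sh(c) \subseteq \sh(d)\). The group \(\widetilde{G}\) permutes the cells, and \(\sh(\gamma \cdot c) = q(\gamma)\sh(c)\).

Fix a finite symmetric subset \(B \subseteq G\) containing \(e\). We call a subset \(\sigma \subseteq G\) \emph{small} if \(g^{-1}h \in B\) for all \(g,h \in \sigma\). The non-empty small sets form a locally finite flag complex \(\Sigma\). Let \(X_B\) be the following cube complex. Its vertices are the cells with small shadow. Any two of these with \(b \subseteq d\) span a cube whose vertices are the cells \(c\) with \(b \subseteq c \subseteq d\). This makes sense because for \(b = pP_K\) and \(d = pP_J\), these cells correspond to the subsets of \(J \setminus K\).

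The cubes at a vertex \(c = pP_J\) are given by independent choices of \(b \subseteq c\) and \(d \supseteq c\). The cells containing \(c\) correspond bijectively, by their shadows, to the finite sets containing \(\sh(c)\). So the link of \(c\) is the join
\begin{equation} \label{eq:link}
\Delta_J * \operatorname{Lk}_\Sigma(\sh(c)),
\end{equation}
where the first factor corresponds to the neighbors of smaller rank. By Lemma~\ref{lem:flag}, this is a finite flag complex. Hence \(X_B\) is locally finite and non-positively curved.

The action of \(\widetilde{G}\) on \(X_B\) has finite vertex stabilizers, because cells are finite and the action on \(P\) is free. It is cocompact, because every vertex is a translate of some \(P_J\) with \(J \subseteq B\). Let \(X\) be the component of the vertex \(o = \{1\}\), and let \(\widetilde{X}\) be its universal cover. The stabilizer of \(X\) in \(\widetilde{G}\) acts faithfully, properly and cocompactly on \(X\). Let \(H_B\) be the group of all lifts of its elements to \(\widetilde{X}\). Then \(H_B\) acts properly and cocompactly on the \(\mathrm{CAT}(0)\) cube complex \(\widetilde{X}\).

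\begin{lemma} \label{lem:hyp}
The group \(H_B\) is hyperbolic and residually finite.
\end{lemma}

\begin{proof}
An \emph{\(n\)-grid} is a cubical map \([0,n]^2 \to \widetilde{X}\) that is an isometric embedding of \(1\)-skeleta. Equivalently, its \(2n\) hyperplanes map to distinct hyperplanes. A finite-dimensional \(\mathrm{CAT}(0)\) cube complex is hyperbolic if for some \(n\) it contains no \(n\)-grid \cite[Section~3]{Genevois}.

Suppose that there is an \(n\)-grid with \(n > 2|B|\). Choose one, with vertices \(x_{ij}\), for which the sum of the ranks of the \(x_{ij}\) is minimal. Rank changes by \(\pm 1\) along each edge, and it changes in the same way along opposite edges of a square. So the rank of \(x_{ij}\) has the form \(u(i) + v(j)\). All ranks lie between \(0\) and \(|B|\). A sequence without an interior local maximum first decreases and then increases, so both \(u\) and \(v\) have interior local maxima, say at \(i\) and \(j\).

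The four grid edges at \(x_{ij}\) therefore form a cycle of length four in the first factor of \eqref{eq:link}. By Lemma~\ref{lem:flag}, two opposite edges span a square, say those leading to \(x_{i-1,j}\) and \(x_{i+1,j}\). As links are flag, this square spans a \(3\)-cube with each of the other two edges. Continuing along the column, we obtain a square on \(x_{i-1,l}, x_{il}, x_{i+1,l}\) for every \(l\), and consecutive squares are opposite faces of a \(3\)-cube. Replace each \(x_{il}\) by the fourth vertex of its square. This merely interchanges two hyperplanes of the grid, so the result is again an \(n\)-grid. But the rank of each replaced vertex drops by two, contradicting minimality.

So \(H_B\) is hyperbolic. By Agol's theorem \cite[Theorem~1.1]{Agol}, a hyperbolic group that acts properly and cocompactly on a \(\mathrm{CAT}(0)\) cube complex is virtually special. Hence it is residually finite \cite{HW}.
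\end{proof}

Now let \(S \subseteq I\) be finite and symmetric, let \(r \ge 2\), and take \(B = (S \cup \{e\})^r\). For \(a \in S\), the path \(\{1\}, \{1,s_a\}, \{s_a\}\) joins \(o\) to \([a] \cdot o\) in \(X_B\), so \([a]\) stabilizes \(X\). Fix a lift \(\tilde{o}\) of \(o\). Let \(\tilde{a} \in H_B\) be the lift of \([a]\) that takes \(\tilde{o}\) to the endpoint of the lift of this path starting at \(\tilde{o}\). Every relation among the \(\tilde{a}\) holds among the \([a]\).

Conversely, suppose that \([a_1] \cdots [a_k] = 1\) with \(a_i \in S\) and \(k \le r\). The points \(x_i = [a_1] \cdots [a_i] \cdot 1\) form a closed path in the Cayley graph of \(P\), say \(x_i = x_{i-1}s_{b_i}\). Put \(J = \{b_1, \ldots, b_k\}\). If the letter \(b_i\) occurs for the first time at step \(i\), then \(\pi(x_{i-1})\) fixes it, and so
\[ b_i = \pi(x_{i-1})(b_i) = \pi(x_i)(e) = a_1 \cdots a_i. \]
Hence \(\sh(P_J) = J \cup \{e\}\) is small. The loop \(\{x_0\}, \{x_0,x_1\}, \{x_1\}, \ldots, \{x_k\}\) thus lies in the union of the cubes of \(X\) that are spanned by \(P_J\) and its subcells. This union contracts to the vertex \(P_J\). So the loop lifts to a loop at \(\tilde{o}\). This means that the deck transformation \(\tilde{a}_1 \cdots \tilde{a}_k\) fixes \(\tilde{o}\), and so it is trivial.

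The case \(k = 2\) shows that \(a \mapsto \tilde{a}\) respects inverses. So the tuples \(([a])_{a \in S}\) and \((\tilde{a})_{a \in S}\) are \(r\)-close. By Lemma~\ref{lem:hyp}, the group \(\widetilde{G}\) is LEF, and Proposition~\ref{prop:lef} is proven.

\section{Proof of Theorem~\ref{thm:main}---removing finite quotients} \label{sec:kill}

The group \(\widetilde{G}\) may have many finite quotients that do not come from \(G\). In this section, we replace it by a group for which we know all of them.

\begin{proposition} \label{prop:kill}
For every finitely generated group \(G\), there are a finitely generated LEF group \(E\), an epimorphism \(E \to \Z \times G\) with locally finite kernel \(N\), and a preimage \(\tau \in E\) of \((1,e)\) such that \(N\) lies in the normal closure of \(\tau^m\) for every \(m \ge 1\). In particular, \(\widehat{E} \cong \widehat{\Z} \times \widehat{G}\).
\end{proposition}

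We keep the notation of Proposition~\ref{prop:lef}. Let \(\ell_1, \ell_2, \ldots\) list the elements \([g][h][gh]^{-1}\) with \(g,h \in G\), repetitions allowed. By multiplying out words from the left, we see that they generate \(L\). Each has word length at most three. So we can fix \(k \ge 6\) with \(\ell_j^k = 1\) for all \(j\). Put
\[ M = \widetilde{G}^k \rtimes \Alt(k), \]
and let \(\delta \colon \widetilde{G} \to M\) be the diagonal embedding. The group \(M\) is LEF.

Fix an irrational \(\alpha \in (0,1)\), and let \(O \subset \R/\Z\) be the cyclic group it generates. An \emph{arc} is the intersection of \(O\) with a half-open interval \([x,y)\) of the circle, where \(x,y \in O\). We work in the group \(M^O \rtimes \langle \tau \rangle\), where \((\tau F \tau^{-1})(x) = F(x-\alpha)\), and we identify \(M\) with the constant functions. For \(y \in M\) and \(U \subseteq O\), let \(y_U\) be the function with value \(y\) on \(U\) and \(1\) elsewhere.

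Choose points \(0 < x_1 < x_2 < \cdots < 1\) of \(O\) that converge to a point outside \(O\), and put \(U_j = [x_j, x_{j+1})\). Let \(u \in M^O\) have the value \(v_j = (\ell_j, 1, \ldots, 1)\) on \(U_j\), and the value \(1\) outside these arcs. Let \(V = [0,\alpha)\), and let \(S\) be a finite generating set of \(G\). We define \(E\) as the group generated by \(\tau\), the constants \(\delta([s])\) for \(s \in S\), and the three finite groups
\begin{equation} \label{eq:three}
\Alt(k), \qquad \Alt(k)_V, \qquad u \Alt(k) u^{-1}.
\end{equation}
Let \(N\) be the normal closure of these three groups in \(E\).

\begin{lemma} \label{lem:lf}
The group \(N\) is locally finite.
\end{lemma}

\begin{proof}
Call a function \(O \to L^k \rtimes \Alt(k)\) \emph{bounded} if the word lengths of the \(L\)-entries of its values are bounded. The bounded functions form a group. It is normalized by \(\tau\) and by the \(\delta([s])\), and it contains the groups \eqref{eq:three}. So it contains \(N\). By Proposition~\ref{prop:lef}\,(ii), the values of finitely many bounded functions at a point \(x\) generate a finite group whose order is bounded independently of \(x\). A finitely generated subgroup of a product of groups of bounded order is finite, because it has only finitely many normal subgroups of bounded index.
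\end{proof}

\begin{lemma} \label{lem:arcs}
We have \(\Alt(k)_U \le N\) for every arc \(U\). Moreover, \(N\) lies in the normal closure of \(\tau^m\) in \(E\) for every \(m \ge 1\).
\end{lemma}

\begin{proof}
The family of subsets \(U \subseteq O\) with \(\Alt(k)_U \le N\) contains \(O\) and \(V\), and it is closed under translations and complements. Since \(\Alt(k)\) is perfect, taking commutators shows that it is closed under intersections. For integers \(i < j\), the arcs \(V + i\alpha, \ldots, V + (j-1)\alpha\) follow one another around the circle. So the sum of their indicator functions differs from the indicator function of \([i\alpha, j\alpha)\) by a constant. Hence this arc and its complement belong to the family.

Now consider a homomorphism from \(E\) that kills \(\tau^m\). If \(U\) is a sufficiently short arc, it is disjoint from \(U + m\alpha\). Then \(\Alt(k)_U\) commutes with its conjugate by \(\tau^m\), so its image is abelian and hence trivial. Both \(O\) and \(V\) are finite disjoint unions of short arcs, so the first two groups in \eqref{eq:three} are killed. The third group is simple, and it contains the stabilizer of the first coordinate in the constant group \(\Alt(k)\). So it is killed as well.
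\end{proof}

\begin{lemma} \label{lem:quotient}
We have \(\delta(L) \le N\), and \(E/N \cong \Z \times G\).
\end{lemma}

\begin{proof}
Fix \(j\), and let \(Y \le M\) be generated by \(\Alt(k)\) and \(v_j\Alt(k)v_j^{-1}\). The second group is simple and meets the first one non-trivially. So \(Y\) is the normal closure of \(\Alt(k)\) in \(Y\).

Let \(U \subseteq U_j\) be an arc. The subgroup \(\{y \in Y \colon y_U \in N\}\) contains \(\Alt(k)\) by Lemma~\ref{lem:arcs}. Conjugating by the first and third groups in \eqref{eq:three} shows that it is normal in \(Y\). So \(Y_U \le N\). As \(O\) is a finite disjoint union of translates of such arcs, the group \(N\) contains the constant group \(Y\).

For \(\sigma \in \Alt(k)\) with \(\sigma(1) = i \ne 1\), the element \(\sigma v_j \sigma^{-1} v_j^{-1} \in Y\) has the entry \(\ell_j^{-1}\) in position \(1\), the entry \(\ell_j\) in position \(i\), and trivial entries elsewhere. The product of these elements for \(i = 2, \ldots, k\) is
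\[ (\ell_j^{1-k}, \ell_j, \ldots, \ell_j) = \delta(\ell_j). \]
This proves \(\delta(L) \le N\).

Since \(\tau\) commutes with constants, it follows that \((n,g) \mapsto \tau^n\delta([g])N\) is a well-defined epimorphism \(\Z \times G \to E/N\). It is injective because all elements of \(N\) are functions with values in \(L^k \rtimes \Alt(k)\).
\end{proof}

\begin{lemma} \label{lem:Elef}
The group \(E\) is LEF.
\end{lemma}

\begin{proof}
Let \(F_1, \ldots, F_d \in M^O\) be the generators other than \(\tau\), and put \(F(n) = (F_1(n\alpha), \ldots, F_d(n\alpha))\) for \(n \in \Z\). Fix \(r\). A word of length at most \(r\) with exponent sum zero in \(\tau\) represents a function, and its value at \(n\alpha\) depends only on the \emph{window} \((F(n-r), \ldots, F(n+r))\). There are finitely many such words. So we can choose \(n_0\) such that each of them which is non-trivial in \(E\) has a non-trivial value at some \(n\alpha\) with \(|n| \le n_0\). Put \(R = n_0 + r\).

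The points \(x_j\) do not accumulate in \(O\). So each \(F_\nu\) is constant on a small arc \([x,y)\) starting at any given \(x \in O\). Choose \(p > R\) such that \(p\alpha\) is positive and sufficiently small modulo one. Then \(F(n+p) = F(n)\) for \(|n| \le R\). The \(p\)-periodic sequence \(F'\) that agrees with \(F\) on \([0,p)\) therefore agrees with \(F\) on \([-R, p+R]\). So every window of \(F'\) is a window of \(F\), and the windows of \(F\) centered at \(|n| \le n_0\) occur in \(F'\).

The components of \(F'\) and the shift form a tuple in \(M^{\Z/p} \rtimes \Z/p\). By the preceding paragraph, it satisfies the same relations of length at most \(r\) and exponent sum zero as the generators of \(E\). All other words of length at most \(r\) are non-trivial in both groups because \(p > r\). So the two tuples are \(r\)-close. As \(M^{\Z/p} \rtimes \Z/p\) is LEF, the lemma follows.
\end{proof}

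Lemmas~\ref{lem:lf}--\ref{lem:Elef} prove Proposition~\ref{prop:kill}. The last assertion holds because every finite quotient of \(E\) kills a power of \(\tau\).

\section{Proof of Theorem~\ref{thm:main}---the amenable subgroup} \label{sec:pair}

We first define \(A\). For \(i \ge 1\), put \(m_i = (5i)!\) and
\[ \Omega_i = \Z/m_i \times \{0, \ldots, 2i-1\}. \]
We say that the point \((x,y)\) lies in \emph{column} \(x\) and \emph{row} \(y\). The columns \(c_j = 5ij\) for \(0 \le j < 2i\) are \emph{marked}. Since \(m_i \ge 10i^2\), any two marked columns have cyclic distance at least \(5i\). Consider the disjoint five-element sets
\begin{align*}
\beta_0 &= \{(0,0), (1,0), (2,0), (3,0), (4,0)\}, \\
\beta_j &= \{(c_j,0), (c_j+1,0), (c_j+2,0), (c_j+3,0), (c_j,j)\} \qquad (1 \le j < 2i),
\end{align*}
ordered as written. We define elements of \(\prod_i \Alt(\Omega_i)\) by their action on each \(\Omega_i\). Let \(t(x,y) = (x+1,y)\), which is an even permutation because the number of rows is even. For \(\sigma \in \Alt(5)\), let \(a_\sigma\) act as \(\sigma\) on \(\beta_0\), and let \(b_\sigma\) act as \(\sigma\) on each of \(\beta_1, \ldots, \beta_{2i-1}\). Both fix all other points. We set
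\[ A = \langle\, t,\ a_\sigma,\ b_\sigma \colon \sigma \in \Alt(5) \,\rangle. \]

\begin{lemma} \label{lem:sum}
The group \(A\) contains \(D = \bigoplus_i \Alt(\Omega_i)\).
\end{lemma}

\begin{proof}
On \(\Omega_i\), the conjugates of the \(a_\sigma\) by powers of \(t\) generate the alternating group of row zero. Conjugating by the \(b_\sigma\) gives all \(3\)-cycles on each \(\beta_j\). The translates of the sets \(\beta_j\) under \(t\) form a connected cover of \(\Omega_i\). So \(A\) projects onto \(\Alt(\Omega_i)\).

Let \(\sigma, \sigma' \in \Alt(5)\) be non-commuting. The commutator of \(a_\sigma\) and \(t^{m_i}a_{\sigma'}t^{-m_i}\) acts non-trivially on \(\Omega_i\) and trivially on \(\Omega_{i'}\) for \(i' > i\). By induction, \(A\) contains \(\Alt(\Omega_{i'})\) for \(i' < i\). So \(A \cap \Alt(\Omega_i)\) is a non-trivial normal subgroup of the simple group \(\Alt(\Omega_i)\).
\end{proof}

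\begin{proposition} \label{prop:frame}
Let \(E\) be a finitely generated LEF group, let \(h \colon E \to \Z\) be a homomorphism, and let \(\tau \in E\) satisfy \(h(\tau) = 1\). Then there are a finitely generated group \(\Lambda\) with \(A \le \Lambda \le \prod_i \Alt(\Omega_i)\) and an epimorphism \(\Lambda \to E\) sending \(t\) to \(\tau\) such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item the kernel is locally finite, and it is the normal closure of \(D\) and the elements \(a_\sigma\) and \(b_\sigma\),
\item the induced map \(\widehat{\Lambda} \to \prod_i \Alt(\Omega_i) \times \widehat{E}\) is an isomorphism.
\end{enumerate}
If \(E = \langle \tau \rangle\), we can take \(\Lambda = A\).
\end{proposition}

\begin{proof}
Choose generators \(\tau, g_1, \ldots, g_d\) of \(E\) with \(h(g_\nu) = 0\), where \(d = 0\) if \(E = \langle \tau \rangle\). For each \(r \ge 0\), choose a finite group \(Q_r\) with a tuple that is \(r\)-close to these generators, taking \(Q_0 = 1\). Let \(r(i)\) be the largest \(r \le i\) with \(|Q_r| \le i\). Then \(r(i) \to \infty\).

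Let \(Q_{r(i)}\) act on \(\{0, \ldots, 2i-1\}\) with two regular orbits and otherwise trivially. This is a faithful action by even permutations. Write \(\bar{\tau}, \bar{g}_1, \ldots, \bar{g}_d\) for the chosen tuple. The order of \(\bar{\tau}\) divides \(m_i\), so we can define \(g_\nu' \in \prod_i \Alt(\Omega_i)\) by
\[ g_\nu'(x,y) = (x,\ \bar{\tau}^{-x}\bar{g}_\nu\bar{\tau}^x y). \]
Put \(\Lambda = \langle A, g_1', \ldots, g_d' \rangle\).

For a word \(w\) in the generators of \(E\), let \(w'\) be its value on \(t, g_1', \ldots, g_d'\), and let \(\bar{w}\) be its value in \(Q_{r(i)}\). After conjugation by the bijection \((x,y) \mapsto (x, \bar{\tau}^x y)\), which preserves each column, \(w'\) acts on \(\Omega_i\) as
\[ (x,y) \longmapsto (x + h(w), \bar{w}y). \]
So if \(w = 1\) in \(E\), then \(w' \in D\). If \(w \ne 1\) in \(E\), then for all large \(i\), the element \(w'\) moves a point in every column of \(\Omega_i\).

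Call an element of \(\Lambda\) \emph{local} if there is a constant \(C\) such that the following holds for all large \(i\). For each marked column, the element preserves the strip formed by the columns within distance \(C\) of it. It moves at most \(C\) points in each strip, and it fixes all points outside the strips.

The local elements form a subgroup \(K\) that contains \(D\), the \(a_\sigma\) and the \(b_\sigma\). It is normalized by \(t\), and also by the \(g_\nu'\) because they preserve each column. So \(K\) is normal in \(\Lambda\). A finitely generated subgroup of \(K\) has orbits of uniformly bounded size on the sets \(\Omega_i\), so it is finite. For large \(i\), a local element fixes some column pointwise. Hence \(w' \in K\) if and only if \(w = 1\) in \(E\), and so \(\Lambda/K \cong E\).

Let \(K_0 \le K\) be the normal closure of \(D\), the \(a_\sigma\) and the \(b_\sigma\). Every element of \(\Lambda\) lies in some coset \(K_0w'\), and \(w' \in K\) implies \(w' \in D\). So \(K = K_0\), which proves (i).

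For (ii), note that a homomorphism from \(\Lambda\) to a finite group kills the simple groups \(\Alt(\Omega_i)\) for all \(i\) beyond some \(i_0\). By Lemma~\ref{lem:sum},
\[ \Lambda \Big/ \bigoplus_{i > i_0} \Alt(\Omega_i) \ \cong\ \prod_{i \le i_0} \Alt(\Omega_i) \times \Lambda/D. \]
Hence \(\widehat{\Lambda} \cong \prod_i \Alt(\Omega_i) \times \widehat{\Lambda/D}\). Every finite quotient of \(\Lambda/D\) kills \(t^m\) for some \(m \ge 5\). For large \(i\), the union of the sets \(\beta_j\) is disjoint from its translate under \(t^m\). So in \(\Lambda/D\), each of the perfect groups \(\{a_\sigma\}\) and \(\{b_\sigma\}\) commutes with its conjugate by \(t^m\). Both are therefore killed in the finite quotient. By (i), we obtain \(\widehat{\Lambda/D} \cong \widehat{E}\).
\end{proof}

We can now complete the proof of Theorem~\ref{thm:main}. The case \(E = \Z\) of Proposition~\ref{prop:frame} shows that \(A\) has a locally finite normal subgroup with quotient \(\Z\). So \(A\) is elementary amenable. It also shows that \(\widehat{A} \cong \prod_i \Alt(\Omega_i) \times \widehat{\Z}\).

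Given a finitely generated group \(G\), take \(E\) and \(\tau\) from Proposition~\ref{prop:kill}. Let \(h\) be the first component of \(E \to \Z \times G\), and let \(\Lambda_G\) be the group given by Proposition~\ref{prop:frame}. Both \(A\) and \(\Lambda_G\) are finitely generated subgroups of a product of finite groups, so they are residually finite.

The kernel of \(\Lambda_G \to E \to \Z \times G\) is an extension of locally finite groups and hence locally finite. This is (i). The image of \(A\) in \(\Z \times G\) is \(\Z \times \{e\}\). The normal closure of \(A\) contains the kernel of \(\Lambda_G \to E\), and its image in \(E\) contains \(\tau\) and therefore \(N\). This gives (ii). Finally, the two propositions show that the natural map
\[ \widehat{\Lambda_G} \longrightarrow \Bigl( \prod_i \Alt(\Omega_i) \times \widehat{\Z} \Bigr) \times \widehat{G} \]
is an isomorphism. Its composition with \(\widehat{A} \to \widehat{\Lambda_G}\) is the above isomorphism onto the first factor. This proves (iii).

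\end{document}
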